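\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Def}{Definition}
\newtheorem{Lma}{Lemma}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Rmk}{Remark}
\newtheorem*{Rmk*}{Remark}
\newtheorem*{Thm*fin}{Theorem \ref{fin}}
\newtheorem*{Thm*count}{Theorem \ref{count}}
\newtheorem*{Thm*hom}{Theorem \ref{hom}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title[Finiteness in nonpositive curvature]
{A finiteness theorem for nonpositively curved manifolds of bounded volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Gromov's finiteness theorem for negatively curved manifolds of bounded volume to nonpositive curvature. A closed $n$-manifold with $-1\leq\sec\leq0$ and volume at most $V$ has controlled diameter and injectivity radius, unless it contains a short closed geodesic which lies in a family of codimension at most two. In particular, only finitely many diffeomorphism types occur when there is no such family. Flats are allowed, they need not be isolated, and the metric need not be analytic. The condition on the codimension cannot be relaxed.

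We also show that these manifolds have at most $V^{CV}$ homotopy types, which is the optimal order of growth, and we bound their homology in low degrees linearly by the volume.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected Riemannian $n$-manifold with $-1\leq\sec\leq0$. By Cheeger's theorem \cite{Cheeger70,Peters84}, such manifolds fall into finitely many diffeomorphism types once the diameter is bounded above and the volume is bounded below. In \cite{Gromov78}, M. Gromov discovered that an upper bound for the volume does the work of both hypotheses if the curvature is strictly negative and $n\geq4$. Precisely, he proved that $\diam M\leq C_n\Vol(M)^3$ for $4\leq n\leq7$ and $\diam M\leq C_n\Vol(M)$ for $n\geq8$. Dimension three is a true exception, because of Thurston's hyperbolic Dehn fillings \cite{Thurston}.

The corresponding statement for locally symmetric spaces is H.-C. Wang's finiteness theorem \cite{Wang72}. It was made quantitative by M. Burger, T. Gelander, A. Lubotzky and S. Mozes \cite{BGLM02} for hyperbolic manifolds, and by Gelander \cite{Gelander04,Gelander11} for other symmetric spaces. Later U. Bader, Gelander and R. Sauer \cite{BaderGelanderSauer20} showed that the manifolds with $-1\leq\sec<0$, $n\geq4$ and volume at most $V$ have at most $V^{CV}$ homotopy types.

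Much less is true in variable nonpositive curvature. W. Ballmann, Gromov and V. Schroeder \cite{BGS85} bounded the Betti numbers by the volume for real analytic metrics without Euclidean factor. However, finiteness fails even for such metrics, as one sees from products with hyperbolic $3$-manifolds or from closing cusps \cite{Schroeder89}. Very recently, X. Qian and R. Zhang \cite[Theorem 1.7]{QianZhang26} sharpened Gromov's inequality and extended it to nonpositively curved spaces of dimension $n\geq4$, possibly non-smooth, whose universal covers contain no flat plane. All of these finiteness theorems either exclude flat planes or assume local symmetry. This leaves the following question: \emph{which flats are compatible with finiteness under a volume bound?} The present article answers it in terms of a codimension attached to each closed geodesic.

Write $M=X/\Gamma$, where $X$ is the universal cover. For $\gamma\in\Gamma\setminus\{1\}$, let $d_\gamma(x)=d(x,\gamma x)$, let $|\gamma|=\min d_\gamma$ be the length of the corresponding closed geodesics, and let $\Min(\gamma)$ be the set where the minimum is attained. Denote the centralizer of $\gamma$ in $\Gamma$ by $C(\gamma)$.

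\begin{Def}
The codimension of $\gamma$ is
$$\codim\gamma:=n-\min_K\dim K,$$
where $K$ runs over the non-empty closed convex subsets of $X$ which are invariant under $C(\gamma)$. For $\eta>0$ and $c\in\mathbb N$, let $\cM_c(n,\eta)$ be the class of closed connected $n$-manifolds with $-1\leq\sec\leq0$ such that $\codim\gamma\geq c$ for all $\gamma\neq1$ with $|\gamma|<\eta$.
\end{Def}

One may always take $K=\Min(\gamma)$. So if $\codim\gamma\leq2$, then the closed geodesics in the class of $\gamma$ sweep out a set of dimension at least $n-2$. In negative curvature every $\gamma$ has codimension $n-1$, and Gromov's hypothesis $n\geq4$ reads $\codim\gamma\geq3$. Our main result says that this is the only part of his hypotheses which is needed.

\begin{Thm}[Finiteness]\label{fin}
For any $n\geq2$ and $\eta,V>0$, there exist positive constants $D$ and $i_0$ such that every $M\in\cM_3(n,\eta)$ with $\Vol(M)\leq V$ satisfies
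$$\diam M\leq D\quad\mbox{and}\quad\inj M\geq i_0.$$
In particular, these manifolds have finitely many diffeomorphism types.
\end{Thm}

\begin{Rmk*}
Read backwards, the theorem applies to arbitrary closed $n$-manifolds with $-1\leq\sec\leq0$. If a sequence of them has bounded volume and diameter tending to infinity, then it contains closed geodesics of codimension at most two whose lengths tend to zero. The class $\cM_3$ cannot be replaced by $\cM_2$; see Section 6.
\end{Rmk*}

The number of homotopy types can be estimated explicitly.

\begin{Thm}[Counting]\label{count}
There exists $C=C(n,\eta)$ such that, for all $V\geq2$, the manifolds in $\cM_3(n,\eta)$ of volume at most $V$ have at most $V^{CV}$ homotopy types. For $n\geq5$, the same bound holds for homeomorphism types.
\end{Thm}

For $n\geq4$ this order of growth is already attained by closed hyperbolic manifolds \cite{BGLM02}. The hypothesis of both theorems can be checked from the curvature tensor or from the fundamental group.

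\begin{Cor}\label{classes}
The conclusions of Theorems \ref{fin} and \ref{count} hold, with constants independent of $\eta$, for the closed $n$-manifolds with $-1\leq\sec\leq0$ which satisfy one of the following conditions.
\begin{itemize}
\item[(a)] On every closed geodesic $\sigma$, the Jacobi operator $R(\cdot,\dot\sigma)\dot\sigma$ has rank at least $3$ at some point.
\item[(b)] The metric is real analytic, and every $C(\gamma)$, $\gamma\neq1$, has cohomological dimension at most $n-3$.
\item[(c)] Every $C(\gamma)$, $\gamma\neq1$, is virtually abelian of rank at most $n-3$.
\end{itemize}
\end{Cor}

Condition (c) contains the smooth manifolds of dimension $n\geq 4$ without flat planes, for which $\Gamma$ is a hyperbolic group. In Section 6 we describe manifolds satisfying (a) which contain flats, have non-abelian centralizers, and are not locally symmetric. To our knowledge, no finiteness theorem under a volume bound was available for such manifolds.

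Our method also gives information for other values of $c$.

\begin{Thm}\label{hom}
There exist positive constants $\iota$ and $C$, depending only on $n$ and $\eta$, such that the following hold for every $M\in\cM_c(n,\eta)$.
\begin{itemize}
\item[(a)] If $c\geq1$, then the injectivity radius is at least $\iota$ at some point.
\item[(b)] If $c\geq2$, then $\Gamma$ is generated by at most $C\Vol(M)$ elements, and $\dim H_j(M;\mathbb F)\leq C\Vol(M)$ for all $j\leq c-1$ and all fields $\mathbb F$.
\item[(c)] If $c\geq3$, then $\log|H_j(M;\mathbb Z)_{\rm tors}|\leq C\Vol(M)$ for all $j\leq c-2$.
\end{itemize}
\end{Thm}

Part (a) is close to the collapsing theorems of J. Cao, J. Cheeger and X. Rong \cite{CaoCheegerRong01} and to \cite[Theorem 1.4]{QianZhang26}. For the other parts, compare \cite{BGS85,Gelander11,BaderGelanderSauer20}.

All three theorems rest on the fact that the thick part of $X$ is $(c-2)$-connected, which is proved in Section 3. The strategy of moving discs off sets of codimension three, and then counting nerves of the thick part, is due to \cite{BGLM02,Gelander04}. The stable elements of Section 2 come from \cite{BGS85}. In those works the short elements are handled through Margulis tubes, or through minimal sets which are complete submanifolds. Neither is available for a general smooth metric. We remove the short elements one at a time instead, using the normal rays of an arbitrary invariant convex set, and so we never need to know how different minimal sets meet. In Section 4 we pass from the thick part to the diameter of the whole manifold. Section 5 contains the applications. Examples, and the limits of the method, are discussed in Section 6.

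\section{Stable elements}

Throughout, $M=X/\Gamma$ is closed and $-1\leq\sec\leq0$. We use the following standard facts.

\smallskip
(F1) The function $d_\gamma$ is convex and $2$-Lipschitz. For $\gamma\neq1$, the set $\Min(\gamma)$ is non-empty, closed and convex, and it is the union of the axes of $\gamma$. Any two axes bound a flat strip, and $\Min(\gamma)$ splits isometrically as $Y\times\mathbb R$, with $\gamma$ translating the second factor by $|\gamma|$ \cite[II.2.13, II.6.8]{BridsonHaefliger}.

\smallskip
(F2) Let $K\subset X$ be non-empty, closed and convex. The nearest point projection $\pi_K$ is $1$-Lipschitz and commutes with the isometries which preserve $K$. For $x\notin K$, every point of the ray from $\pi_K(x)$ through $x$ projects to $\pi_K(x)$. Moreover, $K$ has a dense, relatively open subset $K^\circ$ which is a smooth connected totally geodesic submanifold \cite[Theorem 1.6]{CheegerGromoll72}, and $\dim K$ means $\dim K^\circ$. For $p\in K^\circ$, a segment from $p$ to a point of $K$ starts in $K^\circ$. Hence
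\begin{equation}\label{linear}
K\subset\exp_p(T_pK^\circ).
\end{equation}

\smallskip
(F3) The group $C(\gamma)$ acts cocompactly on every sublevel set $\{d_\gamma\leq t\}$. Indeed, let $B$ be compact with $\Gamma B=X$. If $d_\gamma(x)\leq t$ and $gx\in B$, then $g\gamma g^{-1}$ moves a point of $B$ by at most $t$. There are only finitely many such conjugates, say $g_i\gamma g_i^{-1}$. So $g\in g_iC(\gamma)$ for some $i$, and $x\in C(\gamma)g_i^{-1}B$.

\smallskip
(F4) There exist $\mu=\mu(n)\in(0,1]$ and $m=m(n)\in\mathbb N$ such that
\begin{equation}\label{margulis}
d_\beta(x)\leq\mu\ \mbox{ and }\ d_\gamma(x)\leq\mu\quad\Longrightarrow\quad\beta^m\gamma^m=\gamma^m\beta^m.
\end{equation}
Indeed, by the Margulis lemma \cite{BGS85}, the elements which move $x$ by at most $\mu$ generate a virtually nilpotent group $G$. By the solvable subgroup theorem and the flat torus theorem \cite[II.7.8, II.7.2]{BridsonHaefliger}, $G$ is virtually abelian and acts cocompactly on a flat of some dimension $k\leq n$. The action is free, so $G$ is a Bieberbach group. Its point group is a finite subgroup of $GL_k(\mathbb Z)$, and thus embeds in $GL_n(\mathbb Z/3)$. Take $m=|GL_n(\mathbb Z/3)|$. Then all $m$-th powers in $G$ are translations of the flat, and they commute.

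\smallskip
To get rid of the powers in \eqref{margulis}, we follow \cite{BGS85}.

\begin{Def}
An element $\gamma\neq1$ is stable if $\Min(\gamma)=\Min(\gamma^m)$.
\end{Def}

Conjugates of stable elements are stable. We put $b:=m^{n-1}$.

\begin{Lma}\label{stable}
\begin{itemize}
\item[(a)] Every $\gamma\neq1$ has a stable power $\gamma^k$ with $1\leq k\leq b$.
\item[(b)] Two stable elements which move the same point by at most $\mu$ commute.
\end{itemize}
\end{Lma}

\begin{proof}
(a) We have $\Min(\gamma)\subset N:=\Min(\gamma^m)$. We claim that the two sets are equal if they have the same dimension. Let $\tau:N\to N$ be the translation by $|\gamma|$ along the axes of $\gamma^m$. By (F1), $\tau^{-1}\gamma$ is an isometry of $N$, and it fixes $\Min(\gamma)$ pointwise.

By \eqref{linear}, $N$ lies in a submanifold of dimension $\dim N$. If the dimensions agree, then $\Min(\gamma)^\circ$ is open in that submanifold, hence open in $N$. Join a point of $\Min(\gamma)^\circ$ to any $z\in N$ by a segment. The isometry $\tau^{-1}\gamma$ fixes an initial part of this segment, so it fixes the whole segment. Thus $\gamma z=\tau z$ and $z\in\Min(\gamma)$, which proves the claim.

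The $n+1$ nested sets $\Min(\gamma^{m^j})$, $0\leq j\leq n$, have dimensions between $1$ and $n$. So two consecutive ones have the same dimension, and $\gamma^{m^j}$ is stable for some $j\leq n-1$.

(b) Suppose first that $\gamma$ is stable and that $h$ commutes with $\gamma^m$. Then $\gamma'=h\gamma h^{-1}$ is stable and $(\gamma')^m=\gamma^m$, so $\Min(\gamma')=\Min(\gamma)$. For $x$ in this set, $\gamma x$ and $\gamma'x$ both lie on the segment from $x$ to $\gamma^mx$, at one $m$-th of its length. Since $\Gamma$ acts freely, $\gamma'=\gamma$. That is, $h$ commutes with $\gamma$.

Now let $\beta$ and $\gamma$ be as in the statement. By \eqref{margulis}, $\beta^m$ commutes with $\gamma^m$, hence with $\gamma$. Since $\beta$ is stable and $\gamma$ commutes with $\beta^m$, it also commutes with $\beta$.
\end{proof}

\section{Connectivity of the thick part}

For $t>0$, define
$$\Omega_t:=\{x\in X\ |\ d_\gamma(x)>t\mbox{ for all stable }\gamma\}.$$
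This set is $\Gamma$-invariant, and it is open because $\Gamma$ is discrete. Since $d_{\gamma^k}\leq kd_\gamma$, Lemma \ref{stable}(a) gives
\begin{equation}\label{thick}
d_\gamma(x)>t/b\quad\mbox{for all }x\in\Omega_t\mbox{ and all }\gamma\neq1.
\end{equation}
From now on, $\epsilon:=\min\{\eta,\mu\}$.

\begin{Prop}\label{conn}
Let $M\in\cM_c(n,\eta)$ with $c\geq1$, and let $0<t<\epsilon$. Then $\Omega_t$ is non-empty and $(c-2)$-connected.
\end{Prop}

The proof uses a retraction which makes one element long without making any other element short.

\begin{Lma}[Retraction lemma]\label{retr}
Let $\gamma$ be stable with $|\gamma|<u\leq\mu$, and let $K\subset\Min(\gamma)$ be a non-empty closed convex set invariant under $C(\gamma)$. Then there is a continuous retraction
$$\rho:X\setminus K\to\{d_\gamma\geq u\}$$
such that, for every stable $\beta$ and every $x\in X\setminus K$,
\begin{equation}\label{mono}
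d_\beta(\rho(x))\leq\mu\quad\Longrightarrow\quad d_\beta(x)\leq d_\beta(\rho(x)).
\end{equation}
\end{Lma}

\begin{proof}
For $x\notin K$, let $\sigma_x:[0,\infty)\to X$ be the unit speed ray from $\pi_K(x)$ through $x$. The point $\sigma_x(r)$ depends continuously on $(x,r)$, and its distance from $K$ is $r$.

Let $\beta\in C(\gamma)$. It preserves $K$, so (F2) gives $d_\beta(\sigma_x(0))\leq d_\beta(\sigma_x(r))$ for all $r$. A convex function on $[0,\infty)$ which is smallest at $0$ is non-decreasing. Hence
\begin{equation}\label{ray}
d_\beta\circ\sigma_x\ \mbox{ is non-decreasing for every }\beta\in C(\gamma).
\end{equation}

By (F3), each sublevel set of $d_\gamma$ lies within a bounded distance of $K$. So the convex function $d_\gamma\circ\sigma_x$ starts at $|\gamma|<u$ and is unbounded. Therefore there is a unique $r(x)$ at which it equals $u$. It is smaller than $u$ before $r(x)$ and larger than $u$ afterwards, which shows that $r(x)$ is continuous in $x$. Define
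$$\rho(x):=\sigma_x\big(\max\{r(x),d(x,K)\}\big).$$
This is a continuous retraction onto $\{d_\gamma\geq u\}$.

If $\rho(x)=x$, then \eqref{mono} is trivial. Otherwise $d_\gamma(\rho(x))=u\leq\mu$. If also $d_\beta(\rho(x))\leq\mu$, then $\beta\in C(\gamma)$ by Lemma \ref{stable}(b). Since $x$ precedes $\rho(x)$ on $\sigma_x$, \eqref{mono} follows from \eqref{ray}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{conn}]
Let $P$ be a closed ball of dimension at most $c-1$, let $Q$ be its boundary, and let $f_0:Q\to\Omega_t$ be continuous. We must extend $f_0$ to a map $P\to\Omega_t$. The case where $P$ is a point and $Q$ is empty gives $\Omega_t\neq\emptyset$.

Call a pair $(f,s)$ \emph{admissible} if $f:P\to X$ is a continuous extension of $f_0$, $t<s<\epsilon$, and $f_0(Q)\subset\Omega_s$. Admissible pairs exist, because $X$ is contractible, $Q$ is compact and $\Gamma$ is discrete. The set
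$$F(f,s):=\{\beta\mbox{ stable}\ |\ d_\beta(f(p))\leq s\mbox{ for some }p\in P\}$$
is finite. Choose an admissible pair for which it has the least number of elements. If $F(f,s)$ is empty, then $f(P)\subset\Omega_s\subset\Omega_t$ and we are done.

Suppose instead that $\gamma\in F(f,s)$, and fix $t<u'<u<s$. We have $|\gamma|<u$, since otherwise $F(f,u')\subset F(f,s)\setminus\{\gamma\}$, contrary to our choice. In particular $|\gamma|<\eta$, so $C(\gamma)$ preserves a non-empty closed convex set $K_0$ with $\dim K_0\leq n-c$. The projection $\pi_{K_0}$ does not increase $d_\gamma$. Hence
$$K:=K_0\cap\Min(\gamma)$$
is non-empty. It is also closed, convex and invariant under $C(\gamma)$.

\emph{Step 1: moving $f$ off $K$.} By \eqref{linear}, normal coordinates identify $X$ with $\mathbb R^n$ in such a way that $K$ lies in a linear subspace $E$ of codimension $c$. Since $d_\gamma>s$ on $f(Q)$, the compact set $f^{-1}(K)$ is disjoint from $Q$. Choose a continuous function $\chi:P\to[0,1]$ which vanishes on $Q$ and equals $1$ near $f^{-1}(K)$.

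Let $g:P\to\mathbb R^n$ be a piecewise linear approximation of $f$. Its image in $\mathbb R^n/E$ has dimension less than $c$, so after an arbitrarily small translation $g$ misses $E$. Put $f_1:=(1-\chi)f+\chi g$. Then $f_1=f_0$ on $Q$, and $f_1$ misses $K$ where $\chi=1$. On the closure of $\{\chi<1\}$, the map $f$ stays at a positive distance from $K$. So, if $g$ is close enough to $f$, then
$$f_1(P)\cap K=\emptyset\quad\mbox{and}\quad d(f_1,f)<\tfrac12(s-u).$$
Displacement functions are $2$-Lipschitz, and thus $F(f_1,u)\subset F(f,s)$.

\emph{Step 2: removing $\gamma$.} Let $\rho$ be given by Lemma \ref{retr}, and put $f_2:=\rho\circ f_1$. Since $d_\gamma>s>u$ on $f_0(Q)$, the pair $(f_2,u')$ is admissible. By \eqref{mono},
$$F(f_2,u')\subset F(f_1,u')\subset F(f,s).$$
But $d_\gamma\geq u>u'$ on $f_2(P)$, so $\gamma\notin F(f_2,u')$. This contradicts the choice of $(f,s)$.
\end{proof}

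\section{Estimate of the diameter}

We now prove the main theorem.

\begin{Thm*fin}
For any $n\geq2$ and $\eta,V>0$, there exist positive constants $D$ and $i_0$ such that every $M\in\cM_3(n,\eta)$ with $\Vol(M)\leq V$ satisfies $\diam M\leq D$ and $\inj M\geq i_0$. In particular, these manifolds have finitely many diffeomorphism types.
\end{Thm*fin}

The first step is to encode $\Gamma$ in a finite combinatorial object. A union of balls covering the thick part may have more topology than the thick part itself, so we use two nested coverings. Let $M\in\cM_c(n,\eta)$ with $c\geq1$, and set
$$W_1:=\Omega_{\epsilon/2}/\Gamma,\qquad W_2:=\Omega_{\epsilon/4}/\Gamma,\qquad\delta:=\frac{\epsilon}{40b}.$$
These sets are non-empty by Proposition \ref{conn}. By \eqref{thick},
\begin{equation}\label{inj}
\inj>5\delta\quad\mbox{on }W_2.
\end{equation}

Choose a maximal subset $N_1\subset W_1$ whose points are at mutual distance at least $\delta$, and enlarge it to a maximal such subset $N_2\subset W_2$. Let $U_i$ be the union of the open balls $B(p,\delta)$, $p\in N_i$, and let $P_i$ be the nerve of this covering of $U_i$. Then $P_1$ is the full subcomplex of $P_2$ spanned by $N_1$. By maximality, and since $2\delta\leq\epsilon/4$,
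\begin{equation}\label{nest}
W_1\subset U_1\subset W_2\subset U_2.
\end{equation}

The balls $B(p,\delta/2)$, $p\in N_2$, are disjoint. By \eqref{inj} and $\sec\leq0$, each of them has at least the Euclidean volume. The balls corresponding to the neighbors of a vertex $p$ lie in $B(p,5\delta/2)$, whose volume is bounded above since $\sec\geq-1$. Hence there are constants $C_0=C_0(n,\eta)$ and $\Delta=\Delta(n)$ such that
\begin{equation}\label{size}
|N_2|\leq C_0\Vol(M),\ \mbox{ and each vertex of }P_2\mbox{ has at most }\Delta\mbox{ neighbors.}
\end{equation}

Balls of the covering which have a common point lie in the ball of radius $3\delta$ about any one of their centers. By \eqref{inj}, their intersection is isometric to an intersection of balls in $X$, so it is contractible. By the nerve theorem, $U_i$ is homotopy equivalent to $P_i$, compatibly with the inclusions. An edge path in $P_i$ corresponds to the broken geodesic through the successive centers, whose segments are shorter than $2\delta$.

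Number the points of $N_2$ as $p_1,p_2,\dots$, with $p_1\in N_1$. We call $(P_1,P_2)$, with its vertices so numbered, a \emph{pattern} of $M$. Put
$$G(P_1,P_2):=\operatorname{image}\big(\pi_1(P_1,p_1)\to\pi_1(P_2,p_1)\big).$$

\begin{Lma}\label{pattern}
Let $M\in\cM_3(n,\eta)$ have pattern $(P_1,P_2)$, and let $x_0\in X$ lie over $p_1$. Then $P_1$ is connected, and there is an isomorphism $G(P_1,P_2)\to\Gamma$ under which the class of an edge loop in $P_1$ with $k$ edges moves $x_0$ by at most $2\delta k$.
\end{Lma}

\begin{proof}
By Proposition \ref{conn}, $\Omega_{\epsilon/2}$ and $\Omega_{\epsilon/4}$ are connected and simply connected. So $W_1$ and $W_2$ are connected, and their inclusions into $M$ induce isomorphisms on $\pi_1$. Every ball of the first covering meets $W_1$, so $U_1$ and $P_1$ are connected. By \eqref{nest}, we have homomorphisms
$$\pi_1(W_1)\to\pi_1(U_1)\to\pi_1(W_2)\to\pi_1(U_2)\to\pi_1(M).$$
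The map $\pi_1(W_1)\to\pi_1(W_2)$ is an isomorphism, so $\pi_1(U_1)\to\pi_1(W_2)$ is onto. Therefore $\pi_1(U_1)$ and $\pi_1(W_2)$ have the same image in $\pi_1(U_2)$, namely $G(P_1,P_2)$. Since $\pi_1(W_2)\to\pi_1(M)$ is an isomorphism, the last arrow maps this image isomorphically onto $\pi_1(M,p_1)=\Gamma$. An edge loop with $k$ edges is represented by a loop at $p_1$ of length at most $2\delta k$, which gives the last assertion.
\end{proof}

Lemma \ref{pattern} says nothing yet about the depth of the thin part. That is supplied by the classical straightening of simplices.

\begin{Lma}[Straightening lemma]\label{straight}
Let $G$ be the fundamental group of a closed aspherical smooth $n$-manifold $M'$, and let $\Sigma$ be a finite generating set of $G$. There exists $L>0$ such that, whenever $G$ acts freely, properly, cocompactly and isometrically on a Hadamard $n$-manifold $X$,
$$\diam(X/G)\leq L\max_{\sigma\in\Sigma}d_\sigma(x_0)\quad\mbox{for all }x_0\in X.$$
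\end{Lma}

\begin{proof}
Triangulate $M'$, order its vertices, and lift the triangulation to the universal cover $\widetilde{M'}$. The vertices of each lifted simplex are then ordered in a $G$-invariant way. Choose an equivariant map $v\mapsto g_v$ from the vertices of $\widetilde{M'}$ to $G$. There are finitely many orbits of edges, so there is $L_0$ such that $g_v^{-1}g_w$ has word length at most $L_0$ for all adjacent $v,w$. This number depends only on $M'$, $\Sigma$ and the choices just made.

Let $\lambda=\max_{\sigma\in\Sigma}d_\sigma(x_0)$. Send $v$ to $g_vx_0$, and extend over each simplex by iterated geodesic coning in the order of its vertices. This gives a continuous equivariant map $\widetilde{M'}\to X$. Balls in $X$ are convex, so a simplex with vertex $v$ is mapped into the closed ball of radius $L_0\lambda$ about $g_vx_0$.

The induced map $M'\to X/G$ is an isomorphism on $\pi_1$ between closed aspherical $n$-manifolds. It is therefore a homotopy equivalence, has non-zero degree modulo $2$, and is onto. So every point of $X/G$ is within $L_0\lambda$ of the image of $x_0$, and we may take $L=2L_0$.
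\end{proof}

\begin{proof}[Proof of Theorem \ref{fin}]
By \eqref{size}, a pattern of a manifold in $\cM_3(n,\eta)$ of volume at most $V$ has at most $C_0V$ vertices. So only finitely many patterns occur. Fix one of them, $(P_1,P_2)$, and choose a spanning tree of $P_1$. The edges of $P_1$ then determine edge loops at $p_1$, each with at most $2C_0V$ edges, whose classes form a generating set $\Sigma$ of $G=G(P_1,P_2)$.

The pair $(G,\Sigma)$ depends only on the pattern and the tree. By Lemma \ref{pattern}, $G$ is the fundamental group of a closed aspherical $n$-manifold, so Lemma \ref{straight} provides a constant $L$ for $(G,\Sigma)$. If $M=X/\Gamma$ is any manifold in our class with this pattern, then Lemma \ref{pattern} identifies $\Gamma$ with $G$ in such a way that $d_\sigma(x_0)\leq4\delta C_0V$ for all $\sigma\in\Sigma$. Hence
$$\diam M\leq4\delta C_0VL.$$
Let $D$ be the largest of these bounds over the finitely many patterns.

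By \eqref{inj}, $\Vol(M)$ is at least the volume of a Euclidean ball of radius $5\delta$. Thus $M$ has $|\sec|\leq1$, diameter bounded above and volume bounded below. Cheeger's estimate \cite{Cheeger70} gives $\inj M\geq i_0(n,\eta,V)$, and the finiteness of diffeomorphism types follows from \cite{Cheeger70,Peters84}.
\end{proof}

\section{Applications}

\subsection{Counting homotopy types}

The number of patterns, unlike the constant $L$, is easy to estimate.

\begin{Thm*count}
There exists $C=C(n,\eta)$ such that, for all $V\geq2$, the manifolds in $\cM_3(n,\eta)$ of volume at most $V$ have at most $V^{CV}$ homotopy types. For $n\geq5$, the same bound holds for homeomorphism types.
\end{Thm*count}

\begin{proof}
Our manifolds are aspherical, so by Lemma \ref{pattern} the pattern determines the homotopy type. To specify a pattern with $N$ vertices, it suffices to give for each vertex a list of at most $\Delta$ neighbors, the subsets of this list which span a simplex with the vertex, and whether the vertex belongs to $P_1$. By \eqref{size}, the number of patterns is at most
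$$\sum_{N\leq C_0V}\left(2^{1+2^\Delta}(N+1)^\Delta\right)^N\leq V^{CV}.$$
For $n\geq5$, closed nonpositively curved $n$-manifolds with isomorphic fundamental groups are homeomorphic by the theorem of Farrell and Jones \cite{FarrellJones93}.
\end{proof}

\subsection{Generators and homology}

Only the first covering is needed here.

\begin{proof}[Proof of Theorem \ref{hom}]
Part (a) follows from \eqref{inj} with $\iota=5\delta$, since $W_2\neq\emptyset$.

Let $c\geq2$. Since $\Omega_{\epsilon/2}$ is $(c-2)$-connected and $X$ is contractible, the pair $(M,W_1)$ is $(c-1)$-connected. So $\pi_1(W_1)\to\pi_1(M)$ is onto. Moreover, with any constant coefficients, $H_j(W_1)\to H_j(M)$ is onto for $j\leq c-1$ and bijective for $j\leq c-2$. These maps factor through $U_1\simeq P_1$, and $P_1$ has at most $S:=2^\Delta C_0\Vol(M)$ simplices by \eqref{size}. This proves (b).

For $j\leq c-2$, the same factorization shows that $H_j(M;\mathbb Z)$ is a direct summand of $H_j(P_1;\mathbb Z)$. We finish by Gabber's argument (cf. \cite{BaderGelanderSauer20}). The torsion of $H_j(P_1;\mathbb Z)$ embeds in the torsion of the cokernel of the boundary matrix $\partial_{j+1}$. The order of the latter divides every minor of $\partial_{j+1}$ whose size is the rank of this matrix. There are at most $S$ columns, each of Euclidean length $\sqrt{j+2}$. By Hadamard's inequality the order is at most $(j+2)^{S/2}$, which proves (c).
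\end{proof}

\subsection{Conditions on the curvature and on the fundamental group}

\begin{proof}[Proof of Corollary \ref{classes}]
In each case we show that $\codim\gamma\geq3$ for all $\gamma\neq1$. Then $M\in\cM_3(n,1)$.

(a) Let $p$ be a point of an axis $\sigma$ of $\gamma$ at which the Jacobi operator has rank at least $3$. Let $q\in\Min(\gamma)\setminus\sigma$. The segment from $p$ to $q$ lies in a flat strip bounded by $\sigma$ and the axis through $q$. So its initial vector $w$ satisfies $\langle R(w,\dot\sigma)\dot\sigma,w\rangle=0$. The Jacobi operator is semidefinite, hence $w$ lies in its kernel, as does $\dot\sigma$. Thus $\Min(\gamma)$ is contained in the image of this kernel under $\exp_p$, and $\dim\Min(\gamma)\leq n-3$.

(b) The function $d_\gamma^2$ is real analytic. If it is constant on a segment, then it is constant on the whole geodesic. So $\Min(\gamma)$ is a complete totally geodesic submanifold. It is contractible, and $C(\gamma)$ acts on it freely and cocompactly by (F3). Its dimension therefore equals the cohomological dimension of $C(\gamma)$.

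(c) By the flat torus theorem \cite[II.7.2, II.7.8]{BridsonHaefliger}, a virtually abelian subgroup of $\Gamma$ of rank $k$ preserves a flat of dimension $k$.
\end{proof}

\section{Further discussions on the codimension}

We first describe manifolds with many flats to which the theorems apply. They are modeled on the graph manifolds in \cite{Gromov78}, with the circle fiber replaced by a hyperbolic manifold.

Let $a\geq5$. Take a closed hyperbolic $a$-manifold containing a connected, embedded, two-sided, totally geodesic hypersurface $\Sigma$ \cite{Millson76}, and cut along $\Sigma$ to get a manifold $N$ with boundary. Near each boundary component the metric is $dr^2+\cosh^2r\,g_\Sigma$. Replace $\cosh r$ by a smooth positive convex function $\phi$ which is constant near $r=0$ and equals $\cosh r$ near the other end of the collar. In the collar, radial planes now have curvature $-\phi''/\phi\leq0$, and planes tangent to $\Sigma$ have curvature $-(1+\phi'^2)/\phi^2<0$. The boundary of $N$ consists of two copies of $\Sigma_0=(\Sigma,\phi(0)^2g_\Sigma)$. Glue $N\times\Sigma_0$ to a second copy of itself along the boundary, exchanging the two factors of $\Sigma_0\times\Sigma_0$. The result is a smooth closed nonpositively curved manifold of dimension $2a-1$, which we rescale so that $\sec\geq-1$.

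The Jacobi operator of a non-zero vector has rank at least $a-2$ if the vector has a component along the factor $\Sigma_0$, or a component tangent to $\Sigma$ in a collar, or a component along the hyperbolic part of $N$. A complete geodesic which runs radially in a collar must enter a hyperbolic part. So condition (a) of Corollary \ref{classes} holds. This manifold and its finite covers are not locally symmetric. They contain totally geodesic products of two hyperbolic manifolds, and hence flats and non-abelian centralizers.

Next, the codimension in Theorem \ref{fin} is optimal. Let $N_j$ be pairwise non-homeomorphic closed hyperbolic $3$-manifolds of bounded volume \cite{Thurston}. Every element of $\pi_1(N_j)\setminus\{1\}$ has codimension $2$. For $n\geq6$, let $Z$ be a closed hyperbolic manifold of dimension $n-3$. The products $N_j\times Z$ lie in $\cM_2(n,\eta)$ for every $\eta$ and have bounded volume. Their injectivity radii tend to zero, since otherwise the $N_j$ would have finitely many diffeomorphism types. Examples in all dimensions are obtained by closing the cusps of a hyperbolic manifold with flat tori of codimension two \cite{Schroeder89,Anderson06}.

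\begin{Rmk}
Our argument leaves three points open.
\begin{itemize}
\item The constant $D$ in Theorem \ref{fin} is not explicit, because we have no estimate for $L$ in Lemma \ref{straight} in terms of the pattern. When $X$ contains no flat plane, the explicit diameter bounds of \cite{QianZhang26} are stronger than ours.
\item We do not know whether analyticity can be dropped from Corollary \ref{classes}(b). For a smooth metric, the least dimension of a convex set invariant under $C(\gamma)$ can exceed the cohomological dimension of $C(\gamma)$.
\item We have treated closed manifolds only. In the presence of cusps the Margulis groups may be nilpotent without being virtually abelian, and then \eqref{margulis} fails.
\end{itemize}
\end{Rmk}

\end{document}
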